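# The Finite-Sample Price of Covariate Adjustment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression adjustment in randomized experiments promises that the part of the outcomes explained by covariates will stop contributing to the variance. In finite samples, existing methods either incur bias or retain a variance term that grows with the explained part. This paper determines how closely an exactly unbiased procedure can keep the promise, for arbitrary fixed covariates and potential outcomes. We define the price of adjustment as the smallest factor by which the variance must exceed Neyman's bound computed from the true residuals, and we show that it is governed by the maximum leverage $h$. First, the price is at least $1/(1-h)$. Second, it equals $1+h+o(h)$ when $h\log n\to0$, and a simple two-batch design attains this value. Third, it is $1+O(h)$ for any number of covariates once $h$ is below an absolute constant. The price therefore tends to one if and only if $h\to0$. Finally, we give confidence intervals that need no restriction on the systematic part of the outcomes or of the treatment effects.

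## 1 Introduction

Freedman (2008) criticized regression adjustment in randomized experiments because it is biased and can lose precision. The response has been largely asymptotic. Lin (2013) showed that the interacted regression estimator behaves in large samples as if the regression coefficients were known. Later work allows the number of covariates to grow (Lei and Ding, 2021; Lu et al., 2023) and studies higher-order terms (Kelley and Wager, 2026). A basic finite-sample question has, to our knowledge, remained open. Is there a design with an exactly unbiased estimator whose variance is close to the known-coefficient variance for all potential outcomes, and how close can it be?

Existing results meet parts of this requirement. The interacted estimator removes linear outcomes exactly, but it is biased, and it is undefined when the covariates in one arm are collinear. Exact bias corrections (Chang et al., 2024) and sample splitting (Aronow and Middleton, 2013; Wu and Gagnon-Bartsch, 2018) address the bias. The closest finite-sample variance results are those for the Gram–Schmidt Walk design (Harshaw et al., 2024) and for regularized or leave-one-out adjustment (Ghadiri et al., 2023; Abadie et al., 2025). They contain terms that grow with the regression coefficients or with the treatment effects, even when all residuals are zero. Cytrynbaum (2026) studies the limits of covariate balance for the unadjusted estimator with randomly sampled units.

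This paper answers the question using the decomposition of Ding et al. (2019). They project the potential outcomes onto the covariates within the finite population, which splits each treatment effect into a *systematic* and an *idiosyncratic* component without any model. They also observe that using the known full-sample covariate matrix, in place of the arm-specific ones, gives a coefficient estimator with exact randomization moments. Their purpose is to measure treatment effect variation. We use these two ideas to build designs in which the systematic components cost nothing.

We make three contributions. First, we prove a lower bound for every covariate matrix and every unbiased procedure. Second, we match its second-order term, including the constant, with an explicit design, provided that the maximum leverage is small relative to $1/\log n$. Third, we remove the logarithm at the cost of a constant factor in that term. This covers the case in which the number of covariates is a small fixed fraction of the sample size.

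Guarantees that depend only on residuals are known for the one-sample problem of choosing which responses to observe (Chen and Price, 2019; Cohen and Dolbeault, 2022; Dereziński et al., 2022). They do not transfer directly. An experiment needs two disjoint samples, and it must use nearly every unit to achieve leading constant one. All proofs are in the Supplementary Material.

## 2 Framework for covariate adjustment

### 2.1 Setup and notation

There are $n\ge3$ units with fixed covariates $X_i\in\mathbb R^K$ and fixed potential outcomes $Y_i(1),Y_i(0)$. Let $T_i\in\{0,1\}$ be the treatment, $z_i=2T_i-1$, and $Y_i^{\rm obs}=Y_i(T_i)$. The target is the average $\tau$ of the effects $\tau_i=Y_i(1)-Y_i(0)$.

The $n\times K$ covariate matrix $X$ has full column rank, and its column space contains the constant vector. Only this space matters, so we normalize $X^\top X=I$. Define
$$
H=XX^\top,\qquad h=\max_iH_{ii}\ge K/n,\qquad G_S=\sum_{i\in S}X_iX_i^\top
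$$
for a set $S$ of units. We write $\|\cdot\|$ for the Euclidean or operator norm and $C$ for absolute constants.

A *strategy* consists of a randomized design, which may depend on $X$, and an estimator, which may use the observed data and the design's random draws. It is *unbiased* if $E\hat\tau=\tau$ for all potential outcomes.

### 2.2 Systematic and idiosyncratic components

Following Ding et al. (2019), write
$$
Y(t)=X\gamma_t+e(t),\qquad X^\top e(t)=0\qquad(t=0,1).
$$
Then $\tau_i=X_i^\top\beta+\varepsilon_i$, where $\beta=\gamma_1-\gamma_0$ describes the systematic effect and $\varepsilon=e(1)-e(0)$ is the idiosyncratic effect. Put
$$
\mu=e(1)+e(0),\qquad M=\|e(1)\|^2+\|e(0)\|^2,\qquad\text{so that}\qquad\|\mu\|^2=2M-\|\varepsilon\|^2 .
$$

An analyst who knew $\gamma_1$ and $\gamma_0$ could assign treatment by fair coins and estimate $\tau$ with error $n^{-1}\sum_iz_i\mu_i$. The resulting variance, $\|\mu\|^2/n^2$, is our benchmark. It is also the asymptotic variance of Lin's estimator with equal arms. Dropping the unidentifiable term $\|\varepsilon\|^2$ gives the bound $2M/n^2$, in the manner of Neyman (1923).

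### 2.3 The price of adjustment

Define $\mathcal R(X)$ as the infimum of all $\rho$ for which some unbiased strategy satisfies
$$
n^2E(\hat\tau-\tau)^2\le\rho\cdot2M\qquad\text{for all }Y(1),Y(0)\in\mathbb R^n. \tag{1}
$$
Because $\gamma_1$ and $\gamma_0$ do not appear on the right, (1) requires zero error whenever both potential outcomes are linear.

**Theorem 1.**

(a) Suppose that an unbiased strategy satisfies (1) for some finite $\rho$. For every unit $i$, there are outcomes with no treatment effect for which $\|\mu\|^2=2M=4(1-H_{ii})$ and $n^2\operatorname{var}(\hat\tau)\ge4$. Hence $\mathcal R(X)\ge1/(1-h)$.

(b) Any strategy satisfying (1) has $\rho\ge n/(n-K)$. This holds even if it is biased and assigns units sequentially using earlier outcomes.

The two bounds coincide when the leverages are equal. Neither restricts the estimator to be linear.

## 3 The exact price for moderate leverage

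### 3.1 A two-batch design

Let
$$
\eta=h\log n,\qquad p=\eta^{1/4},\qquad\delta=4p^{3/2}.
$$
The design randomizes most units by fair coins, and then uses a small second batch to cancel their imbalance in expectation.

1. Place each unit in batch $B$ independently with probability $p$, and let $A$ be the complement. Draw independent fair signs $\xi_i$. Set $z_i=\xi_i$ on $A$, and let $A_t=\{i\in A:T_i=t\}$.
2. For $i\in B$, compute $m_i=-X_i^\top G_B^{-1}\sum_{j\in A}\xi_jX_j$. Return to step 1 unless
$$
\text{(i) }\|G_B-pI\|\le\delta p,\qquad\text{(ii) }G_{A_1},G_{A_0}\succeq I/8,\qquad\text{(iii) }\max_{i\in B}|m_i|\le1 .
$$
3. For $i\in B$, draw independent signs $z_i$ with means $m_i$.

No outcomes are needed to make the assignment. Let $\hat\gamma_t$ be the least squares coefficient fitted on $A_t$, and use the adjusted estimator
$$
\hat\tau=\frac2n\sum_{i=1}^nz_iY_i^{\rm obs}-\frac1n(\hat\gamma_1+\hat\gamma_0)^\top\sum_{i=1}^nz_iX_i .
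$$
The ingredients are familiar: biased coins (Efron, 1971; Alweiss et al., 2021), rejection of bad draws (Morgan and Rubin, 2012), and sample splitting. Their combination attains the lower bound to second order.

### 3.2 Finite-sample variance

**Theorem 2.** There are absolute constants $\eta_0>0$ and $C$ such that the following holds if $\eta\le\eta_0$. Each draw is accepted with probability at least $1-n^{-2}$, every unit is treated with probability $1/2$, and $\hat\tau$ is unbiased. For all potential outcomes,
$$
n^2\operatorname{var}(\hat\tau)\le\sum_{i=1}^n(1+H_{ii})\mu_i^2+C\eta^{1/8}hM .
$$

The constant comes from a cancellation. With $J=\sum_iH_{ii}\mu_i^2$, the feedback between batches adds about $J/p$ to the scaled variance. Biased coins vary less than fair ones, which removes about $(1/p-1)J$. Only $J$ remains.

**Corollary 1.** If $h\log n\to0$, then $\mathcal R(X)=1+\{1+o(1)\}h$.

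If also $h\sim K/n$, Theorem 1(b) shows that neither bias nor adaptive assignment can improve this expansion.

## 4 Adjustment with any number of covariates

When $h\log n$ is large, fair coins may almost never give two well-conditioned arms; see Section 6. We therefore force a small set of units to be well conditioned, and offset the resulting dependence with weights on the other units.

### 4.1 Pilots

Let $F$ be a set of units, $h\le\pi\le1$, and $\kappa\ge1$. A *$(\pi,\kappa)$-pilot on $F$* is a random triple $(A_1,A_0,\theta)$. Here $A_1,A_0\subset F$ are disjoint, $\theta\in\mathbb R^n$ vanishes outside $F$, and the following hold.

- **(P1)** $\theta_i=1$ on $A_1$ and $\theta_i=-1$ on $A_0$.
- **(P2)** $(\pi/\kappa)I\preceq G_{A_t}\preceq\pi I$ for $t=0,1$.
- **(P3)** $(A_0,A_1,-\theta)$ has the same distribution as $(A_1,A_0,\theta)$.
- **(P4)** $E(\theta\theta^\top)\preceq\pi I$.

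The signs within a pilot may be strongly dependent. The other entries of $\theta$ compensate for this, so that (P4) holds.

### 4.2 A randomization-based estimator

Split the units into fixed folds $F_1,F_2$, and draw independent pilots $(A_{f1},A_{f0},\theta^f)$ on them. Let $\theta=\theta^1+\theta^2$, let $A$ be the union of the four pilot sets, and let $R$ be its complement. Draw independent fair signs $\xi_i$. Set $z_i=\theta_i$ on $A$ and $z_i=\xi_i$ on $R$.

Let $\tilde\gamma_{ft}$ be the least squares coefficient on $A_{ft}$. For $i\in F_f$, the crude prediction $\tilde Y_i(t)=X_i^\top\tilde\gamma_{3-f,t}$ uses the other fold. Set $\hat Y_i(t)=\tilde Y_i(t)$ for $i\in A$. For $i\in R$, set
$$
\hat Y_i(t)=X_i^\top\Big\{\tilde\gamma_{1t}+2\sum_{j\in R\setminus\{i\}}1(T_j=t)\,X_j\,(Y_j^{\rm obs}-X_j^\top\tilde\gamma_{1t})\Big\}.
$$
The sum is the known-matrix estimator of Ding et al. (2019), applied to pilot residuals with unit $i$ left out. Lu et al. (2023) use a related correction. Finally, define
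$$
\hat\tau_i=\hat Y_i(1)-\hat Y_i(0)+2z_i\{Y_i^{\rm obs}-\hat Y_i(T_i)\}+2\cdot1(i\in R)\,\theta_i\{Y_i^{\rm obs}-\tilde Y_i(T_i)\},
$$
and let $\hat\tau$ be the average of the $\hat\tau_i$.

**Theorem 3.** Every unit is treated with probability $1/2$, and $E\hat\tau_i=\tau_i$. For all potential outcomes and all fixed vectors $c_1,\dots,c_n$ of a common dimension with $\|c_i\|\le1$,
$$
E\Big\|\sum_ic_i(\hat\tau_i-\tau_i)\Big\|^2\le\sum_i\|c_i\|^2\mu_i^2+420\,\kappa\pi M .
$$

### 4.3 Existence of pilots

**Theorem 4.** There are absolute constants $h_0>0$, $\kappa$ and $C$ such that, if $h\le h_0$, the units can be split into two folds that each carry a $(\pi,\kappa)$-pilot with $\pi\le Ch$.

The proof uses the solution of the Kadison–Singer problem (Marcus et al., 2015) in the form given by Kyng et al. (2020). Repeated halving is due to Nitzan et al. (2016), and Cohen and Dolbeault (2022) use it to remove a logarithm from least squares sampling. Passing from a fixed test matrix to a distribution by duality is standard in discrepancy theory (Dadush et al., 2019). The additional step here is the construction of the compensating entries of $\theta$.

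Taking $c_i=1$ and $c_i=X_i/\sqrt h$ in Theorem 3 gives the following.

**Corollary 2.** If $h\le h_0$, a single design gives unbiased estimators $\hat\tau$ and $\hat\beta=\sum_i\hat\tau_iX_i$ with
$$
n^2\operatorname{var}(\hat\tau)\le\|\mu\|^2+ChM,\qquad E\|X(\hat\beta-\beta)\|^2\le\sum_iH_{ii}\mu_i^2+Ch^2M .
$$
In particular, $h\le\mathcal R(X)-1\le Ch$. Along any sequence of covariate matrices, $\mathcal R(X)\to1$ if and only if $h\to0$.

The condition $h\to0$ is the one that Huber (1973) identified for normality of least squares under independent errors. Here it arises from the randomization alone.

## 5 Large-sample inference

For the two-batch strategy, let $\hat e_i=Y_i^{\rm obs}-X_i^\top\hat\gamma_{T_i}$. For the pilot strategy, let $\hat e_i=1(i\in R)\{Y_i^{\rm obs}-\hat Y_i(T_i)\}$. In both cases, put $\hat V=4n^{-2}\sum_i\hat e_i^2$.

**Theorem 5.** Consider a sequence of finite populations with $0<M=O(\|\mu\|^2)$ and $\max_i\mu_i^2/\|\mu\|^2\to0$. Use the two-batch strategy with $h\log n\to0$, or the strategy of Corollary 2 with $h\to0$. Then
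$$
\frac{n(\hat\tau-\tau)}{\|\mu\|}\xrightarrow{d}\mathcal N(0,1),\qquad\frac{n^2\hat V}{\|\mu\|^2+\|\varepsilon\|^2}\xrightarrow{P}1 .
$$

The Wald interval is therefore asymptotically conservative, and it is exact in the limit when the idiosyncratic variation is negligible. The first condition holds whenever the two nonzero residual vectors are nonnegatively correlated. No condition involves $\gamma_1$ or $\gamma_0$.

## 6 Examples and comparisons

**Strata.** Let the covariates indicate $K\ge2$ strata of common even size $b$, so that $h=1/b$. Treating half of each stratum gives $n^2\operatorname{var}(\hat\tau)=\|\mu\|^2/(1-h)$ for the difference in means. Theorem 1(a) is therefore attained exactly.

Under fair coins or complete randomization with equal arms, no estimator satisfies (1) for these covariates. To see this, take $Y(0)=0$, and let $Y(1)$ be either zero or the indicator of a stratum. Both cases have $M=0$, but they have different $\tau$ and give the same data when that stratum is untreated. A symmetric argument applies to fully treated strata. Fair coins avoid these events with probability $(1-2^{1-b})^K$, which vanishes for fixed $b$ as $K\to\infty$.

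**Leave-one-out adjustment.** Consider fair coins and pooled leave-one-out least squares, an estimator of the type studied by Wu and Gagnon-Bartsch (2018) and Abadie et al. (2025). Substituting $2Y_i^{\rm obs}=Y_i(1)+Y_i(0)+z_i\tau_i$ gives
$$
n^2\operatorname{var}(\hat\tau)=\sum_i\frac{\mu_i^2}{(1-H_{ii})^2}+\sum_{i<j}H_{ij}^2\Big(\frac{\tau_j}{1-H_{ii}}+\frac{\tau_i}{1-H_{jj}}\Big)^2 .
$$
The first term pays about $2H_{ii}$ per unit, twice the optimal amount. The second involves the full effects, including their systematic part. Theorem 2 halves the first cost and replaces the second by $o(h)M$.

**The Gram–Schmidt Walk.** In our normalization, the guarantee of Harshaw et al. (2024) for the Horvitz–Thompson estimator, with design parameter $\phi\in(0,1)$, is
$$
n^2\operatorname{var}(\hat\tau)\le\min_{\gamma}\Big\{\frac{\|Y(1)+Y(0)-X\gamma\|^2}{\phi}+\frac{h\|\gamma\|^2}{1-\phi}\Big\}.
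$$
This bound does not involve $\varepsilon$, so it can be smaller than ours for particular outcomes. With the residuals held fixed, however, it grows without limit as the systematic part grows. Our bounds do not change.

## 7 Conclusion

For an experimenter who controls both design and analysis, the cost of exactly unbiased covariate adjustment is of the order of the maximum leverage. The systematic parts of the outcomes and treatment effects can be removed entirely.

Several questions remain. First, we obtain the exact second-order constant only when $h\log n\to0$. We do not know whether $\mathcal R(X)=1+h+o(h)$ under $h\to0$ alone. Second, the two-batch strategy runs in expected polynomial time, but Theorem 4 is an existence result, and its constants are far too large for practical use. The remainder in Theorem 2 is also not optimized, and we have not studied its size at realistic sample sizes. Finally, our designs fix each treatment probability at $1/2$ but leave the arm sizes random. Fixed or unequal arm sizes are natural extensions.

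# Supplementary Material

## Appendix A: Lemmas and Proofs

We begin with the two published matrix inequalities that we need.

**Lemma A.1** (Tropp, 2012). Let $S$ contain each unit independently with probability $a$. For $0<s\le1$,
$$
P\{\lambda_{\min}(G_S)\le(1-s)a\}\le Ke^{-s^2a/(2h)},\qquad P\{\lambda_{\max}(G_S)\ge(1+s)a\}\le Ke^{-s^2a/(3h)} .
$$

**Lemma A.2** (Kyng et al., 2020). For any finite family of vectors $v_i$, there are signs $s_i\in\{\pm1\}$ with
$$
\Big\|\sum_is_iv_iv_i^\top\Big\|\le4\Big\|\sum_i\|v_i\|^2v_iv_i^\top\Big\|^{1/2}\le4\max_i\|v_i\|\,\Big\|\sum_iv_iv_i^\top\Big\|^{1/2}.
$$

We also use an elementary consequence of orthogonality. If $X^\top y=0$ and $S$ is as in Lemma A.1, then $\sum_{i\in S}y_iX_i$ has mean zero, and so
$$
E\Big\|\sum_{i\in S}y_iX_i\Big\|^2=a(1-a)\sum_iH_{ii}y_i^2. \tag{A.1}
$$

### Theorem 1: Lower bounds

Part (a) perturbs the outcomes of one unit. Part (b) computes a Bayes risk.

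*Proof of Theorem 1.* (a) Let $\hat\tau_{s,s'}$ be the estimator when $Y_i(1)=s$, $Y_i(0)=s'$, and all other potential outcomes vanish. By (1), $\hat\tau_{0,0}=0$ almost surely. The estimator sees only observed outcomes. Hence on $\{T_i=1\}$ we have $\hat\tau_{1,1}=\hat\tau_{1,0}$ and $\hat\tau_{0,1}=0$. On $\{T_i=0\}$ we have $\hat\tau_{1,1}=\hat\tau_{0,1}$ and $\hat\tau_{1,0}=0$. Unbiasedness gives
$$
E(\hat\tau_{1,1}T_i)=1/n,\qquad E\{\hat\tau_{1,1}(1-T_i)\}=-1/n .
$$
Thus $\hat\tau_{1,1}$ has mean zero and $E|\hat\tau_{1,1}|\ge2/n$, so its variance is at least $4/n^2$. For these outcomes, both residual vectors equal the $i$th column of $I-H$, whose squared norm is $1-H_{ii}$.

(b) Let $Y(t)=Xg_t+u$, where $g_1,g_0\sim\mathcal N(0,sI)$ and $u\sim\mathcal N(0,I)$ are independent. Then $EM=2(n-K)$ and $\tau=\bar X^\top(g_1-g_0)$, where $\bar X$ is the covariate mean. Since the constant vector is in the column space, $\|\bar X\|^2=1/n$.

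Each assignment depends only on earlier data and independent randomness. The posterior therefore makes $g_1$ and $g_0$ independent Gaussians with covariances $(G_t+I/s)^{-1}$, where $G_t$ is the Gram matrix of arm $t$. Since $G_1+G_0=I$, convexity of the matrix inverse shows that these covariances sum to at least $4I/(1+2/s)$. Averaging (1) over the prior gives $4n/(1+2/s)\le4\rho(n-K)$. Let $s\to\infty$. ∎

### Theorem 2: The two-batch design

We condition on the first batch, and then track the two large terms that cancel.

*Proof of Theorem 2.* Choose $\eta_0$ small enough that $p,\delta\le1/4$. Note that $1/n\le h\le\eta=p^4$. In this proof, $E$ refers to one draw of step 1 before rejection. Let $\mathcal G_1$ be the event (i), which depends only on $B$, and let $\mathcal G\subset\mathcal G_1$ be the acceptance event.

*Acceptance.* Given $B$ in $\mathcal G_1$, each $m_i$ is a weighted sum of fair signs. Since $G_A=I-G_B$, its variance is $s_i^2=X_i^\top(G_B^{-2}-G_B^{-1})X_i$. Therefore
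$$
H_{ii}\Big(\frac{1-2\delta}{p^2}-\frac1p\Big)\le s_i^2\le\frac{4h}{p^2},\qquad E(m_i^4\mid B)\le3s_i^4\le\frac{48h^2}{p^4}. \tag{A.2}
$$
Apply Lemma A.1 to (i) and (ii), and Hoeffding's inequality to (iii). For $\eta_0$ small enough,
$$
P(\mathcal G^c)\le2n\big\{n^{-16/3}+n^{-1/(32\eta)}+n^{-1/(8\sqrt\eta)}\big\}\le n^{-2}\le h^2 .
$$

*Unbiasedness.* Put $\Delta_t=\hat\gamma_t-\gamma_t$ and $\Delta=\Delta_1+\Delta_0$. We have $2z_iY_i^{\rm obs}=\tau_i+z_i\{Y_i(1)+Y_i(0)\}$. By the choice of $m_i$, we also have $\sum_iz_iX_i=\sum_{i\in B}(z_i-m_i)X_i$. Hence
$$
n(\hat\tau-\tau)=W+\sum_{i\in B}(z_i-m_i)(\mu_i-X_i^\top\Delta),\qquad W=\sum_{i\in A}\xi_i\mu_i+\sum_{i\in B}m_i\mu_i. \tag{A.3}
$$
Given step 1, the second term of the error has mean zero and variance
$$
V=\sum_{i\in B}(1-m_i^2)(\mu_i-X_i^\top\Delta)^2 .
$$
Replacing $\xi$ by $-\xi$ preserves $\mathcal G$ and negates $W$ and every $m_i$. This proves unbiasedness and the claim about treatment probabilities. It also gives
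$$
n^2\operatorname{var}(\hat\tau)=E\{(W^2+V)1_{\mathcal G}\}/P(\mathcal G).
$$

*The first batch.* Put $b=\sum_{i\in B}\mu_iX_i$, $x=G_B^{-1}b$, and $J=\sum_iH_{ii}\mu_i^2\le2hM$. By (A.1), $E\|b\|^2=p(1-p)J$. We can write $W=\sum_{j\in A}\xi_j(\mu_j-X_j^\top x)$. Since $\sum_{j\in A}\mu_jX_j=-b$,
$$
E(W^2\mid B)=\sum_{j\in A}\mu_j^2+b^\top G_B^{-1}b+\|x\|^2 .
$$
On $\mathcal G_1$, the last two terms sum to at most $(1+p)\|b\|^2/\{(1-\delta)p\}^2$. Hence
$$
E(W^21_{\mathcal G})\le(1-p)\|\mu\|^2+(1+6\delta)J/p. \tag{A.4}
$$

*The second batch.* On $\mathcal G$,
$$
V\le\sum_{i\in B}\mu_i^2-\sum_{i\in B}m_i^2\mu_i^2+2|b^\top\Delta|+2\Big|\sum_{i\in B}m_i^2\mu_iX_i^\top\Delta\Big|+\Delta^\top G_B\Delta. \tag{A.5}
$$
The first term has expectation $p\|\mu\|^2$.

For the second term, use (A.2) and $P(\mathcal G_1,\,i\in B)\ge p-h^2$. By Cauchy–Schwarz, discarding $\mathcal G_1\setminus\mathcal G$ lowers $E(m_i^21_{\mathcal G_1}1_{i\in B})$ by at most $7h^2/p^2$. Thus
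$$
E(m_i^21_{\mathcal G}1_{i\in B})\ge H_{ii}\Big(\frac{1-2\delta}{p}-1\Big)-\frac{8h^2}{p^2}. \tag{A.6}
$$

For the last three terms, (ii) gives $\|\Delta_t\|\le8\|\sum_{i\in A_t}e_i(t)X_i\|$. By (A.1),
$$
E(\|\Delta_t\|^21_{\mathcal G})\le16h\|e(t)\|^2,\qquad E(\|\Delta\|^21_{\mathcal G})\le32hM. \tag{A.7}
$$
Also $G_B\preceq2pI$ on $\mathcal G$, and (A.2) gives $E(1_{\mathcal G}\sum_{i\in B}m_i^4\mu_i^2)\le96h^2M/p^3$. By Cauchy–Schwarz, the last three terms of (A.5) have expectations on $\mathcal G$ of at most
$$
16\sqrt p\,hM,\qquad160\,h^{3/2}M/p,\qquad64\,phM .
$$

*Combining the bounds.* Adding (A.4) to the expectation of (A.5), and using (A.6), we obtain
$$
E\{(W^2+V)1_{\mathcal G}\}\le\|\mu\|^2+J+\frac{8\delta J}{p}+\frac{8h^2\|\mu\|^2}{p^2}+\Big(16\sqrt p+\frac{160\sqrt h}{p}+64p\Big)hM .
$$
Since $\delta/p=4\sqrt p$ and $h\le p^4$, everything after $J$ is at most $C\sqrt p\,hM$. Division by $P(\mathcal G)\ge1-h^2$ adds at most $Ch^2M$. Finally, $\sqrt p=\eta^{1/8}$. ∎

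Corollary 1 follows from Theorems 1 and 2 and the inequality $\|\mu\|^2\le2M$.

### Theorem 3: The pilot estimator

Given the pilots, the error is a polynomial of degree two in the fair signs. We bound its three orthogonal parts.

*Proof of Theorem 3.* The treatment probabilities follow from (P3). By (P1) and (P4), $P(i\in A)\le E\theta_i^2\le\pi$. Let $\Delta_{ft}=\tilde\gamma_{ft}-\gamma_t$. By (P2),
$$
\|\Delta_{ft}\|^2\le\frac\kappa\pi\sum_{i\in A_{ft}}e_i(t)^2,\qquad\text{so}\qquad E\|\Delta_{ft}\|^2\le\kappa\|e(t)\|^2 .
$$
Define
$$
r(t)=Y(t)-\tilde Y(t),\qquad w(t)=Y(t)-X\tilde\gamma_{1t}=e(t)-X\Delta_{1t},
$$
and write $r^\pm=r(1)\pm r(0)$ and $w^-=w(1)-w(0)$. Orthogonality of $e(t)$ and $X$ gives $E\|w(t)\|^2\le2\kappa\|e(t)\|^2$. Summing the same bound over the two folds gives $E\|r(t)\|^2\le4\kappa\|e(t)\|^2$. Therefore
$$
E\|r^\pm\|^2\le8\kappa M,\qquad E\|w^-\|^2\le4\kappa M .
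$$

*The refined residuals.* Since $(I-H)w(t)=e(t)$, we have, for $i\in R$,
$$
Y_i(t)-\hat Y_i(t)=e_i(t)+q_i(t)-(2t-1)\sum_{j\in R\setminus\{i\}}H_{ij}\xi_jw_j(t), \tag{A.8}
$$
where $q_i(t)=H_{ii}w_i(t)+\sum_{j\in A}H_{ij}w_j(t)$. Set $q_i(t)=0$ on $A$.

By (P2), $G_A\preceq4\pi I$. It follows that
$$
E\sum_{j\in A}w_j(t)^2\le2\pi\|e(t)\|^2+8\pi E\|\Delta_{1t}\|^2\le10\kappa\pi\|e(t)\|^2
$$
and
$$
E\|q(t)\|^2\le2h^2E\|w(t)\|^2+8\pi E\sum_{j\in A}w_j(t)^2\le84\kappa\pi^2\|e(t)\|^2. \tag{A.9}
$$
Thus $q=q(1)+q(0)$ satisfies $E\|q\|^2\le168\kappa\pi^2M$.

*The error.* For $i\in A$, the definition gives $\hat\tau_i-\tau_i=\theta_ir_i^+$. For $i\in R$, it gives
$$
\hat\tau_i-\tau_i=\xi_i\sum_t\{Y_i(t)-\hat Y_i(t)\}+\theta_i(r_i^++\xi_ir_i^-).
$$
By (A.8), $\sum_ic_i(\hat\tau_i-\tau_i)=D_0+D_1+D_2$, where
$$
D_0=\sum_ic_i\theta_ir_i^+,\qquad D_1=\sum_{i\in R}c_i\xi_i(\mu_i+q_i+\theta_ir_i^-),\qquad D_2=-\sum_{\substack{i,j\in R\\ i\ne j}}c_iH_{ij}\xi_i\xi_jw_j^- .
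$$
Given the pilots, these terms are orthogonal, and $D_1$ and $D_2$ have mean zero.

For $i\in F_f$, the quantities $r_i^\pm$ depend only on the other fold's pilot, and so they are independent of pilot $f$. By (P3),
$$
E(\theta_ir_i^+)=0,\qquad E(1_{i\in R}\,\theta_ir_i^-)=0. \tag{A.10}
$$
The first identity proves unbiasedness.

*Second moments.* Apply (P4) to each fold and each coordinate of $D_0$, conditionally on the other pilot. This gives $E\|D_0\|^2\le2\pi E\|r^+\|^2\le16\kappa\pi M$.

Since $\sum_iH_{ij}^2=H_{jj}\le h$, we have $E\|D_2\|^2\le2hE\|w^-\|^2\le8\kappa\pi M$.

For $D_1$, independence gives $E\sum_i\theta_i^2(r_i^-)^2\le8\kappa\pi M$. The cross term between $\mu_i$ and $\theta_ir_i^-$ vanishes by (A.10). Hence
$$
\begin{aligned}
E\|D_1\|^2&\le\sum_i\|c_i\|^2\mu_i^2+2\|\mu\|(E\|q\|^2)^{1/2}+2E\|q\|^2+16\kappa\pi M\\
&\le\sum_i\|c_i\|^2\mu_i^2+(37+336+16)\kappa\pi M .
\end{aligned}
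$$
The three bounds sum to the result. ∎

For $c_i=1$, the same calculation, together with $E\sum_{i\in A}\mu_i^2\le2\pi M$, also gives
$$
E\Big\{n(\hat\tau-\tau)-\sum_{i=1}^n\xi_i\mu_i\Big\}^2\le420\,\kappa\pi M. \tag{A.11}
$$

### Theorem 4: Constructing pilots

We first construct a deterministic triple that controls one quadratic form in $\theta$. A separation argument then gives a distribution that controls all quadratic forms.

*Proof of Theorem 4.* Take $h_0=10^{-10}$ and $\alpha=1/6400$. Let $L$ be the largest power of two with $Lh\le1/2304$, and set
$$
\pi=\frac{64}{\alpha L},\qquad\kappa=\frac{128}{\alpha}.
$$
Then $L\ge8$, $h\le\alpha$, and $h\le\pi\le2\cdot10^9h<1$. Lemma A.2, applied to the $X_i$, splits the units into two folds with $\|2G_F-I\|\le4\sqrt h$ for each fold $F$. Fix one of them.

We claim that for every positive definite matrix $Q$ indexed by $F$, some triple satisfying (P1) and (P2) has
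$$
\theta^\top Q\theta\le(\pi/2)\operatorname{tr}Q. \tag{A.12}
$$

*Step 1: reserve units for compensation.* Choose vectors $a_i$ with $a_i^\top a_j=Q_{ij}$, and define
$$
\lambda_i=Q_{ii}/\alpha,\qquad N=I+\sum_{i\in F}a_ia_i^\top/\lambda_i,\qquad v_i=N^{-1/2}a_i/\sqrt{\lambda_i}.
$$
Then $\|v_i\|^2\le\alpha$ and $\sum_{i\in F}v_iv_i^\top\preceq I$. The stacked vectors $(X_i,v_i)$ have squared norms at most $2\alpha$, and their outer products sum to at most $2I$. Lemma A.2 gives signs for them with discrepancy at most $8\sqrt\alpha=1/10$.

Let $P\subset F$ be the units with positive sign. The two diagonal blocks of the stacked matrix give
$$
\|4G_P-I\|\le4\sqrt h+\tfrac15\le\tfrac14,\qquad\sum_{i\in P}v_iv_i^\top\preceq\tfrac34I. \tag{A.13}
$$

*Step 2: split $P$ into well-conditioned groups.* Suppose that $\|2^jG_S-I\|\le1/2$. By Lemma A.2, $S$ splits into two sets $S'$, each with
$$
\|2^{j+1}G_{S'}-I\|\le\|2^jG_S-I\|+(24h2^j)^{1/2}.
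$$
Start from $P$ at level $j=2$, and continue until $2^j=L$. The increments sum to at most $12\sqrt{hL}\le1/4$, so the hypothesis holds at every level. We obtain $L/4$ disjoint groups with
$$
\frac1{2L}I\preceq G_S\preceq\frac3{2L}I .
$$
Each group satisfies (P2). Let $A_1$ and $A_0$ be the two groups with the smallest values of $\sum_{i\in S}\lambda_i$, and write $A=A_1\cup A_0$. Then
$$
\sum_{i\in A}\lambda_i\le\frac{8\operatorname{tr}Q}{\alpha L}. \tag{A.14}
$$

*Step 3: compensate.* Define $\theta$ on $A$ by (P1), and set it to zero on $P\setminus A$. Put
$$
y=\sum_{i\in A}\theta_ia_i,\qquad N'=I+\sum_{j\in F\setminus P}a_ja_j^\top/\lambda_j .
$$
We have $N'\succeq I$, and (A.13) gives $N'\succeq N/4$. For $j\in F\setminus P$, set $\theta_j=-a_j^\top N'^{-1}y/\lambda_j$. Then
$$
\sum_{i\in F}\theta_ia_i=y-(N'-I)N'^{-1}y=N'^{-1}y .
$$
Consequently,
$$
\theta^\top Q\theta=\|N'^{-1}y\|^2\le4\,y^\top N^{-1}y=4\Big\|\sum_{i\in A}\theta_i\sqrt{\lambda_i}\,v_i\Big\|^2\le4\sum_{i\in A}\lambda_i .
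$$
The last inequality uses $\sum_iv_iv_i^\top\preceq I$. Together with (A.14), this proves (A.12).

*Step 4: randomize.* Let $\mathcal C$ be the convex hull of the matrices $\theta\theta^\top$, indexed by $F$, over all triples satisfying (P1) and (P2). Suppose that $\mathcal C$ misses the open convex set $\{Z:Z\prec\pi I\}$ of symmetric matrices. Then some nonzero symmetric $Q$ satisfies
$$
\theta^\top Q\theta\ge\sup_{Z\prec\pi I}\operatorname{tr}(QZ)
$$
for every such triple. The supremum is finite only if $Q\succeq0$, and then it equals $\pi\operatorname{tr}Q>0$. Applying (A.12) to $Q+sI$ for small $s>0$ gives a contradiction.

Thus a finite mixture of triples satisfies (P4). Replacing $(A_1,A_0,\theta)$ by $(A_0,A_1,-\theta)$ with probability $1/2$ gives (P3) and preserves the other properties. ∎

Corollary 2 follows from Theorems 1, 3 and 4.

### Theorem 5: Asymptotic normality and variance estimation

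We compare both strategies with the benchmark that uses the fair signs $\xi_i$ and the true residuals.

*Proof of Theorem 5.* Let $e_i^*=e_i\{(1+\xi_i)/2\}$. We first show that
$$
n(\hat\tau-\tau)=\sum_i\xi_i\mu_i+o_P(\sqrt M),\qquad\|\hat e-e^*\|=o_P(\sqrt M). \tag{A.15}
$$

For the pilot strategy, the first statement is (A.11). For the second, (A.8) and (A.9) give
$$
E\|\hat e-e^*\|^2\le\pi M+\sum_t\{E\|q(t)\|^2+hE\|w(t)\|^2\}\le87\kappa\pi M .
$$

For the two-batch strategy, $P(\mathcal G)\to1$, so we may work on $\mathcal G$ under the law before rejection. By (A.3), the first remainder is
$$
\sum_{i\in B}m_i\mu_i+\sum_{i\in B}(z_i-m_i)(\mu_i-X_i^\top\Delta)-\sum_{i\in B}\xi_i\mu_i .
$$
On $\mathcal G$, these terms have second moments at most $4J/p$, $2p\|\mu\|^2+128phM$, and $p\|\mu\|^2$. All three are $o(M)$. Moreover,
$$
\|\hat e-e^*\|\le\|\Delta_1\|+\|\Delta_0\|+\Big(\sum_{i\in B}\varepsilon_i^2\Big)^{1/2},
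$$
which is $o_P(\sqrt M)$ by (A.7) and $p\to0$. This proves (A.15).

The normal limit now follows from the Lindeberg theorem and $M=O(\|\mu\|^2)$. Finally,
$$
4\|e^*\|^2=2M+2\sum_i\xi_i\mu_i\varepsilon_i .
$$
The last term has variance at most $8M\max_i\mu_i^2=o(M^2)$. By (A.15), $n^2\hat V/(2M)\to1$ in probability, and $2M=\|\mu\|^2+\|\varepsilon\|^2$. ∎
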